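\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\diam}{\operatorname{diam}}
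\newcommand{\sMZ}{{\mathrm{MZ}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pre}{\sqsubset}

\begin{document}

\title{A Short Proof of the Boyland--de Carvalho--Hall Theorem on Rotation Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland, de Carvalho and Hall described all of the rotation sets in a
family $\{\Phi_t\}_{t\in[0,1]}$ of torus homeomorphisms, and showed that
the generic one has a smooth, totally irrational extreme point. We give
a short and self-contained proof of their theorem, with the same
rotation set at every parameter. The sets are obtained by repeatedly
cutting a triangle in two, and their shapes, bifurcations and generic
properties are read off from the cuts. An integrality argument
identifies them with the rotation sets of maps of the figure eight,
which extend to the torus by an explicit formula. No results on infimax
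sequences or on digit frequencies in $\beta$-shifts are assumed.
\end{abstract}

\maketitle

\section{Introduction}

The rotation set of a torus homeomorphism records the average velocities
with which its orbits wind around the torus. Let
$\Phi\colon\T^2\to\T^2$ be isotopic to the identity, with lift
$\tPhi\colon\R^2\to\R^2$. The \emph{rotation vector} of $z\in\R^2$ is
\[
\lim_{n\to\infty}\frac{\tPhi^n(z)-z}{n},
\]
provided that the limit exists, and these vectors form the
\emph{pointwise rotation set} $\rho_p(\Phi)$. Allowing $z$ to vary
with~$n$, and passing to subsequences, gives the rotation set
$\rho_\sMZ(\Phi)$ of Misiurewicz and Ziemian~\cite{MZ1}, which is compact
and convex.

Few such sets can be computed exactly. Boyland, de Carvalho and
Hall~\cite{BCH} constructed a continuous family $\{\Phi_t\}_{t\in[0,1]}$
in which all of them can be. Our purpose is to give a simpler proof of
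their main theorem, which is Theorem~14 of~\cite{BCH} together with the
list of properties in Theorem~8 of that paper. These appear below as
Theorems~\ref{thm:torus} and~\ref{thm:eight}. We first summarize the
conclusions and their background, under the headings used in~\cite{BCH}.

\subsection*{Shapes}
Kwapisz showed that all rational polygons are rotation
sets~\cite{kwap1}, and found a rotation set with infinitely many
vertices~\cite{kwap2}; a variant of the latter has recently been studied
in~\cite{PBC}. In the family $\{\Phi_t\}$, each rotation set has one of
three forms.
\begin{description}
\item[Rational] It is a polygon with rational vertices.
\item[Irrational regular] Its extreme points are a sequence of rational
  vertices together with their limit, which is irrational.
\item[Irrational exceptional] Its extreme points are a sequence of
  rational vertices together with two irrational accumulation points,
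  which are joined by a segment of the boundary.
\end{description}

\subsection*{Representatives}
For every $t$ we have $\rho_p(\Phi_t)=\rho_\sMZ(\Phi_t)$. Interior points
of a rotation set are always represented by minimal sets~\cite{MZ2}, but
the two irrational extreme points in the exceptional case are not. This
last fact lies outside the main theorem, but follows quickly from its
proof (Theorem~\ref{thm:lost}). We do not reprove the other results on
representatives in Sections~6 and~7 of~\cite{BCH}.

\subsection*{Bifurcations}
The rotation set grows continuously with $t$, and changes only on a
Cantor set $\cB$ of measure zero. Its set of extreme points is
discontinuous precisely at the exceptional parameters and at the right
hand ends of the gaps of~$\cB$.

\subsection*{Prevalence}
Almost every parameter gives a rational polygon, as does a
$C^0$-generic homeomorphism~\cite{pass}. However the rotation sets of the
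family form an arc in the Hausdorff topology, and a generic point of this
arc is irrational regular, with a limit extreme point which is smooth and
totally irrational.

\subsection*{Comparison with earlier work}
The proof in~\cite{BCH}, which is the only one we know of, has three
parts. A family $\{f_t\}$ of maps of the figure eight is reduced to
symbolic $\beta$-shifts, by continuation of periodic orbits, rewriting of
itineraries, and inducing. The description of the digit frequency sets of
these shifts is then imported from~\cite{beta}, which depends in turn on
the theory of infimax sequences in~\cite{lex}. Finally, the family is
unwrapped using~\cite{param-fam}.

We keep the maps $f_t$, but construct the convex sets first, without any
dynamics. Each is trapped between two convex polygons which differ by one
triangle, and the vertices of this triangle come from a basis of~$\Z^3$.
All of the geometry follows from these two facts. They also give
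Lemma~\ref{lem:lowering}, which bounds the rotation of an arbitrary orbit
of~$f_t$, and so replaces both the infimax theory and the three
reductions. The unwrapping is replaced by formula~\eqref{eq:H}. Apart
from textbook facts, the only result which we quote is that a
homeomorphism of $\T^2$ homotopic to the identity is isotopic to
it~\cite{epstein}.

Several ingredients are not new. The rule~\eqref{eq:rule} splits into
single steps the substitutions used by Bruin and Troubetzkoy~\cite{BT}
and in~\cite{lex}. The associated nested triangles, and the use of
rapidly growing exponents to make them converge to a segment, can be
found in~\cite{lex}. Our lower bound uses concatenation of blocks as
in~\cite{beta}, and identity~\eqref{eq:swap} is the abelianization of a
rewriting rule of~\cite{BCH}. Cutting an orbit where it drops below a
reference word is standard for $\beta$-shifts~\cite{blanchard}, and
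Lemma~\ref{lem:words}c) is the familiar concatenation property of Lyndon
words~\cite{lothaire}. The passage to homeomorphisms is the method of
Barge and Martin~\cite{BM}, used with parameters in~\cite{param-fam}. It
rests on a theorem of Brown~\cite{brown}, for which we give the Baire
category argument due to Ancel~\cite{ancel}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelims} fixes terminology. The convex sets are
constructed and analysed in Section~\ref{sec:convex}. They are realized
on the figure eight in Section~\ref{sec:eight}, and on the torus in
Section~\ref{sec:torus}, which completes the proof.
Section~\ref{sec:reps} contains the supplement on representatives.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Convex subsets of the plane}
Let $\Lambda\subset\R^2$ be compact and convex, with non-empty interior,
and let $\Ex(\Lambda)$ be its set of extreme points. Recall that
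$\Ex(\Lambda)$ is closed; that being extreme is a local property; that a
boundary arc without extreme points is straight; and that a closed
half-plane which meets $\Lambda$ also meets $\Ex(\Lambda)$. An extreme
point is a \emph{polygonal vertex} if $\Lambda$ agrees with a polygon
near it, a \emph{limit extreme point} if it is not isolated in
$\Ex(\Lambda)$, and \emph{smooth} if only one supporting line passes
through it. Spaces of compact sets carry the Hausdorff topology.

A point $(v_1,v_2)$ is \emph{irrational} if it is not in $\Q^2$. It is
\emph{totally irrational} if it lies on no rational line, that is, if
$1,v_1,v_2$ are rationally independent.

\subsection{Rotation sets}
Let $\tX=(\R\times\Z)\cup(\Z\times\R)$ be the integer grid, so that
$X=\tX/\Z^2\subset\T^2$ is a figure eight. Let $g$ be a continuous
self-map of $X$ or of $\T^2$, with a given lift $\tg$ to $\tX$ or $\R^2$
which commutes with integer translations. The sets
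$\rho_p(g)\subset\rho_\sMZ(g)$ are defined as in the introduction. The
\emph{measure rotation set} $\rho_m(g)$ consists of the integrals of the
displacement $\tg(z)-z$ against $g$-invariant probability measures.
Taking limits of empirical measures gives $\rho_p(g)\subset\rho_m(g)$,
and the ergodic theorem gives $\rho_m(g)\subset\Cl\Conv\rho_p(g)$.
Therefore
\begin{equation}
\label{eq:measure}
\rho_m(g)=\rho_p(g)\quad\text{whenever $\rho_p(g)$ is compact and convex.}
\end{equation}

\section{Convex sets associated to a tree of words}
\label{sec:convex}

\subsection{The words $A_u$, $B_u$ and $C_u$}
\emph{Words} (finite) and \emph{sequences} (infinite) are written in the
digits $0,1,2$. Sequences are ordered lexicographically, $|W|$ is the
length of~$W$, and $\ol W=WWW\ldots$. Define $e(W)\in\Z^3$ by
\[
e(0)=(0,1,2),\qquad e(1)=(0,0,1),\qquad e(2)=(1,0,1),\qquad
e(VW)=e(V)+e(W).
\]
We think of $e(W)=(p,q,n)$ as a displacement $(p,q)$ achieved in time
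$n\ge|W|$, and write $\av W=(p/n,q/n)$. Thus $\av{VW}$ is a weighted mean
of $\av V$ and~$\av W$.

A \emph{lowering} of $W$ is a word $Ui$, where $Uj$ is a prefix of $W$
and $i<j$ are digits. We write $V\prec W$ if $V$ begins with a lowering
of~$W$. Both relations are transitive, and $V\prec W$ is unaffected by
appending digits to either word.

A \emph{node} is a finite string $u$ of the letters $L$ and $R$. We
attach to each node a triple of words $(A_u,B_u,C_u)$. The empty node
$\emptyset$ has the triple $(1,20,2)$, and if $u$ has the triple
$(A,B,C)$ then
\begin{equation}
\label{eq:rule}
uL\ \text{ has }\ (A,B,CA),\qquad\qquad uR\ \text{ has }\ (B,CA,C).
\end{equation}
In particular every $C_u$ begins with $2$, and
\begin{equation}
\label{eq:powers}
uL^n\ \text{ has }\ (A,B,CA^n),\qquad\qquad
uR^{2n}\ \text{ has }\ (C^nA,C^nB,C).
\end{equation}
We omit the subscript $u$ when it is clear from the context.

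\begin{lemma}
\label{lem:words}
At every node:
\begin{enumerate}[a)]
\item $e(A),e(B),e(C)$ is a basis of $\Z^3$;
\item $A$ is a lowering of $B$, and $B$ is a lowering of $CA$;
\item if $S$ is a non-empty proper suffix of $W\in\{A,B,C\}$, then
  $S\prec W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements hold at $\emptyset$; assume them at~$u$. Part~a) is
preserved by~\eqref{eq:rule}. So is~b), since $B$ is a lowering of $CAA$
and $CA$ is a lowering of~$CB$. For~c), the only new word is $CA$. A
proper suffix of it is either $SA$ with $S\prec C$, or $A$, or a word
$S\prec A$; and $A\prec CA$ by~b).
\end{proof}

\subsection{The polygons $P_u$ and $Q_u$}
Let $T_u$ be the triangle with vertices $a_u=\av{A_u}$, $b_u=\av{B_u}$
and $c_u=\av{C_u}$, and call $[a_u,b_u]$ its \emph{base}. The segment
from $b_u$ to $\av{C_uA_u}$ cuts $T_u$ into $T_{uL}$ and $T_{uR}$.
Define
\[
P_\emptyset=\Conv\{\av0,\av1,\av{20}\},\qquad P_{uL}=P_u,\qquad
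P_{uR}=P_u\cup T_{uL},\qquad Q_u=P_u\cup T_u.
\]
Thus the letter $L$ discards one piece of $T_u$, while the letter $R$
adds the other piece to $P_u$:
\begin{equation}
\label{eq:chain}
P_u=P_{uL}\ \subset\ Q_{uL}=P_{uR}\ \subset\ Q_{uR}=Q_u.
\end{equation}

\begin{lemma}
\label{lem:polygons}
For every node $u$:
\begin{enumerate}[a)]
\item $Q_u$ is a convex rational polygon, which is cut into $P_u$ and
  $T_u$ by the line through the base. In particular the inclusions
  in~\eqref{eq:chain} are strict, and $c_u\in\Ex(Q_u)$.
\item $P_u\cap T_{uR}=\{b_u\}$, and $b_u\in\Ex(Q_{uL})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds for the triangle $Q_\emptyset=\Conv\{\av0,\av1,\av2\}$.
Assume it at~$u$, and define affine functions of $z\in\R^2$ by
\[
(z,1)=\alpha(z)\,e(A)+\beta(z)\,e(B)+\gamma(z)\,e(C).
\]
Then $T_{uL}$ and $T_{uR}$ are the parts of $T_u$ where $\gamma\le\alpha$
and $\gamma\ge\alpha$. The convex set $Q_u$ agrees with $T_u$ near $c_u$,
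so $\alpha\ge0$ on~$Q_u$. Hence $\gamma\le0\le\alpha$ on $P_u$, with
$\gamma=\alpha$ only at~$b_u$. The line $\gamma=\alpha$ therefore cuts
$Q_u$ into $P_u\cup T_{uL}$ and $T_{uR}$. This gives~a) at $uL$ and $uR$,
and the first part of~b). Finally, $Q_{uL}$ lies in the sector
$\alpha\ge\max(0,\gamma)$, whose vertex is~$b_u$.
\end{proof}

The next lemma is the source of all upper bounds on rotation sets.

\begin{lemma}
\label{lem:lowering}
If $V$ is a lowering of $A_u$, $B_u$ or $C_u$, then $\av V\in P_u$. If
$V$ is a lowering of $A_u$, then in addition $\av V\notin T_u$.
\end{lemma}

\begin{proof}
At $\emptyset$ the only lowerings are $0$ and $1$, and the statement is
clear. Assume it at~$u$.

A lowering of the new word $CA$ is either a lowering of $C$, or is $CV$
with $V$ a lowering of~$A$. In the latter case
$\av V\in P_u\setminus T_u$, so when $e(V)$ is expanded in the basis
$e(A),e(B),e(C)$, the coefficient of $e(C)$ is negative. \emph{Since it
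is an integer}, the corresponding coefficient of $e(CV)$ is at most~$0$.
As $\av{CV}\in Q_u$ by convexity, it follows that $\av{CV}\in P_u$. This
proves the first statement at $uL$ and~$uR$.

The second statement is inherited by $uL$. To prove it at $uR$ it is
enough, by Lemma~\ref{lem:polygons}b), to show that $\av V\ne\av B$ when
$V$ is a lowering of~$B$. Otherwise, $e(B)$ being a primitive vector, we
would have $e(V)=k\,e(B)$ for an integer $k\ge1$. Each digit would then
occur $k$ times as often in $V$ as in $B$, whereas $V$ has the smaller
digit sum.
\end{proof}

\subsection{The limit sets $\Lambda_\omega$}
An \emph{address} is an element $\omega$ of the Cantor set
$\Omega=\{L,R\}^\N$, which we order lexicographically with $L<R$. It is
\emph{rational} if it is eventually constant, and \emph{irrational}
otherwise. We write $u\pre\omega$ if $u$ is a prefix of~$\omega$. As such
a prefix grows, $P_u$ increases while $T_u$ and $Q_u$ decrease. Set
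\[
T_\omega=\bigcap_{u\pre\omega}T_u,\qquad\qquad
\Lambda_\omega=\bigcap_{u\pre\omega}Q_u
=T_\omega\cup\bigcup_{u\pre\omega}P_u.
\]

\begin{lemma}\mbox{}
\label{lem:triangles}
\begin{enumerate}[a)]
\item $T_{u\ol L}=[a_u,b_u]$ and $T_{u\ol R}=\{c_u\}$.
\item If $\omega$ is irrational, then $N_u:=\min(|A_u|,|B_u|,|C_u|)$
  tends to infinity along $\omega$, and $T_\omega$ contains no rational
  point. Hence every $T_\omega$ is a point or a segment.
\item Every open disk $O\subset T_u$ contains $T_v$ for some node $v$
  extending~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from~\eqref{eq:powers}.

For b), each letter $L$ lengthens $C$, and after two further letters $R$
all three words begin with this~$C$. So $N_u\to\infty$. If
$(p/n,q/n)\in T_u$ with $n>0$, then $(p,q,n)$ is a non-negative integer
combination of $e(A),e(B),e(C)$, so that $n\ge N_u$.

For c), choose a rational point $z\in O\subset Q_u\setminus P_u$.
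By~\eqref{eq:chain} we can extend $u$, a letter at a time, to an address
$\omega$ with $z\in Q_v\setminus P_v$ for all $v\pre\omega$. Then
$z\in T_\omega$, and $z$ is on none of the bases. By a) and b), $\omega$
ends in $\ol R$ and $T_\omega=\{z\}$. Any long enough $v\pre\omega$ will
do.
\end{proof}

\begin{lemma}
\label{lem:limit}
We have $\Lambda_\omega=\Cl\bigcup_{u\pre\omega}P_u$; in particular
$\Lambda_{u\ol L}=P_u$, while $\Lambda_{u\ol R}=Q_u$. The map
$\omega\mapsto\Lambda_\omega$ is continuous and non-decreasing. Two
addresses $\omega<\omega'$ have the same image if and only if
$\omega=uL\ol R$ and $\omega'=uR\ol L$ for some~$u$.
\end{lemma}

\begin{proof}
The convex set $\Lambda_\omega$ has interior, so the complement in it of
the point or segment $T_\omega$ is dense. This gives the first statement.
Thus $P_u$ and $Q_u$ both converge to $\Lambda_\omega$ along $\omega$.
Continuity follows, because $P_u\subset\Lambda_{\omega'}\subset Q_u$
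whenever $u\pre\omega'$.

If $\omega<\omega'$ have longest common prefix $u$, then
$\Lambda_\omega\subset Q_{uL}=P_{uR}\subset\Lambda_{\omega'}$. The first
inclusion is strict exactly when $\omega$ contains a further $L$, and the
second exactly when $\omega'$ contains a further~$R$.
\end{proof}

\subsection{Extreme points}
We call an irrational address \emph{regular} if $T_\omega$ is a point,
and \emph{exceptional} if $T_\omega$ is a segment.

\begin{theorem}\mbox{}
\label{thm:extreme}
\begin{enumerate}[a)]
\item If $\omega$ is irrational, then $T_\omega$ lies in the boundary of
  $\Lambda_\omega$. The set $\Ex(\Lambda_\omega)$ consists of infinitely
  many rational polygonal vertices and the one or two endpoints of
  $T_\omega$, which are irrational limit extreme points.
\item The map $\omega\mapsto\Ex(\Lambda_\omega)$ is continuous at
  $\omega$ if and only if $T_\omega$ is a point.
\item Every node is a prefix of uncountably many exceptional addresses.
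\item There is a dense $G_\delta$ set $G\subset\Omega$ of regular
  addresses for which the limit extreme point is smooth and totally
  irrational.
\end{enumerate}
\end{theorem}

\begin{proof}
We use throughout that, if $u\pre\omega$, then $\Lambda_\omega$ agrees
with $Q_u$ outside the closed set~$T_u$.

\medskip\noindent a)
By this observation, extreme points outside $T_\omega$ are rational
polygonal vertices. An interior point of $\Lambda_\omega$ is interior to
one of the increasing convex sets $P_u$, by Lemma~\ref{lem:limit}, and so
is not in $T_\omega$.

Whenever $uL\pre\omega$ we have $b_u\in\Lambda_\omega\subset Q_{uL}$, so
that $b_u\in\Ex(\Lambda_\omega)$ by Lemma~\ref{lem:polygons}b). These
points approach $T_\omega$ but, being rational, do not belong to it. So
there are infinitely many of them, and the regular case is complete.

Suppose that $T_\omega$ is a segment, and that one of its endpoints $z$
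is not a limit extreme point. Then the boundary of $\Lambda_\omega$
continues beyond $z$ with a segment~$I$. For all long $u\pre\omega$ the
midpoint of $I$ is outside $T_u$, so the line through $I$ contains an
edge of~$Q_u$. This line is therefore rational. Write it as
$\lambda(y,1)=0$, where $\lambda$ is a linear form with coprime integer
coefficients and $\lambda(y,1)\ge0$ for $y\in Q_u$.

The values of $\lambda$ on the basis $e(A_u),e(B_u),e(C_u)$ are
non-negative integers with no common factor. Two of them vanish, since
the line meets $T_u$ in the irrational point~$z$. The third is
therefore~$1$, so that $0\le\lambda(y,1)\le1/N_u$ for $y\in T_u$. In the
limit, the segment $T_\omega$ lies on a rational line. It then contains
rational points, contrary to Lemma~\ref{lem:triangles}b).

\medskip\noindent b)
The sets $\Lambda_{\omega'}$ with $u\pre\omega'$ all have the same
extreme points outside $T_u$. Each also has an extreme point in $T_u$,
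since it meets the closed half-plane which cuts $T_u$ from $Q_u$. Their
sets of extreme points are therefore within $\diam T_u$ of each other,
which gives continuity when $T_\omega$ is a point.

If $T_\omega$ is a segment, then its midpoint $m$ is not in the closed
set $\Ex(\Lambda_\omega)$. But by Lemma~\ref{lem:triangles}c), every
$u\pre\omega$ has extensions $v$ with $c_v$ arbitrarily close to $m$, and
$c_v$ is an extreme point of $Q_v=\Lambda_{v\ol R}$.

\medskip\noindent c)
The base of $T_{uL^nR}$ joins $b_u$ to $\av{C_uA_u^{n+1}}$, so its length
tends to $|a_u-b_u|$ as $n\to\infty$. Fix $0<\delta<|a_u-b_u|$. We can
then choose positive integers $n_1,n_2,\ldots$ in turn, each in
infinitely many ways, so that the base at every node
$uL^{n_1}R\cdots L^{n_k}R$ is longer than~$\delta$. The resulting
addresses are irrational, and have $\diam T_\omega\ge\delta$.

\medskip\noindent d)
List the rational lines as $l_1,l_2,\ldots$. Call a node $v$
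\emph{$k$-good} if $T_v$ is disjoint from $l_k$ and, for some prefix $u$
of $v$, lies within distance $|a_u-b_u|/2k$ of the midpoint $m_u$ of
$[a_u,b_u]$. By Lemma~\ref{lem:triangles}c), every node has a $k$-good
extension. So the set $G$ of addresses having a $k$-good prefix for every
$k$ is a dense~$G_\delta$.

If $\omega\in G$ then $T_\omega$ is a single totally irrational
point~$z$, so $\omega$ is regular. Let $\bn$ be the outward unit normal
of a supporting line at~$z$. Given $k$, take $u$ as above. Since
$a_u,b_u\in\Lambda_\omega$,
\[
\tfrac12\,|\bn\cdot(a_u-b_u)|
=\max(\bn\cdot a_u,\,\bn\cdot b_u)-\bn\cdot m_u
\le\bn\cdot(z-m_u)\le\frac{|a_u-b_u|}{2k}.
\]
Thus all supporting lines at $z$ make an angle of at most $\arcsin(1/k)$
with $[a_u,b_u]$. As $k$ is arbitrary, they coincide.
\end{proof}

\section{Rotation sets of the figure eight maps}
\label{sec:eight}

\subsection{The maps $f_t$}
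For $t\in[0,1]$ let $\theta=(5+3t)/10$. The map $f_t\colon X\to X$ is
defined by the following lift, extended to $\tX$ so as to commute with
integer translations:
\begin{align*}
\tf_t(x,0)&=
\begin{cases}
(0,\ \min(5x,\,2-5x)) & 0\le x\le 2/5,\\
(5x-2,\ 0) & 2/5\le x\le 3/5,\\
(1+\min(5x-3,\,5-5x,\,\theta),\ 0) & 3/5\le x\le 1,
\end{cases}\\
\tf_t(0,y)&=
\begin{cases}
(0,\ 3y) & 0\le y\le 1/3,\\
(\min(3y-1,\,3-3y),\ 1) & 1/3\le y\le 1.
\end{cases}
\end{align*}
This is the family of~\cite[Section~4.1]{BCH}, with both circles rescaled
to length~$1$. The points of $\Z^2$ are fixed. We will use three
increasing contractions of $[0,1]$,
\[
\phi_0(y)=\frac{y+1}{15},\qquad \phi_1(y)=\frac{y+2}{5},\qquad
\phi_2(y)=\frac{y+3}{5},
\]
and write $\phi_W=\phi_{w_0}\circ\dots\circ\phi_{w_r}$ for
$W=w_0\ldots w_r$. Let $\ell(t)=\phi_2(\theta)=(35+3t)/50$. This is the
left hand end of the \emph{plateau} $[\ell(t),8/5-\ell(t)]\times\{0\}$,
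on which $\tf_t$ is constant.

We say that $x\in[0,1]$ \emph{moves along} the word $W$ to $x'\in[0,1]$
if $\tf_t^n(x,0)=(x'+p,q)$, where $e(W)=(p,q,n)$. Successive moves
correspond to concatenation of words. The formulas give two kinds of
elementary move.
\begin{enumerate}[(M1)]
\item For $y\in[0,1]$, the point $\phi_i(y)$ moves along the digit $i$.
  It moves to $y$ if $i\in\{0,1\}$, and to $\min(y,\theta)$ if $i=2$.
\item Every $x\in(0,2/5)$ moves along $01^j$ for some $j\ge0$, with
  $j\ge1$ if $x<\phi_0(0)$. Here $j$ is the number of times that the
  height of $\tf_t(x,0)$ must be tripled to reach $[1/3,1]$.
\end{enumerate}

For a sequence $s$, let $\xi(s)=\lim_r\phi_{s_0\ldots s_r}(0)$. The map
$\xi$ is continuous, with values in $[1/14,3/4]$. It is strictly
increasing, since the intervals $\phi_i((0,1))$ are disjoint and in
order. Its image has measure zero, since their total length is
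$7/15<1$. By (M1), if $\xi(s_ks_{k+1}\ldots)\le\ell(t)$ for all $k\ge0$,
then $\xi(s)$ moves along every prefix of $s$, and so
\begin{equation}
\label{eq:follow}
(\xi(s),0)\text{ has rotation vector }\bv
\quad\iff\quad\av{s_0\ldots s_r}\to\bv.
\end{equation}

\subsection{The bifurcation set}
At every node we have $A\prec CA$, so that
$\ol A<C\ol A<C^2\ol A<\dots<\ol C$. We can therefore define a
non-trivial parameter interval
\[
J_u=\{t\,:\,\xi(C_u\ol{A_u})\le\ell(t)\le\xi(\ol{C_u})\}.
\]
Then $J_\emptyset=[0,5/6]$. By~\eqref{eq:rule}, $J_{uL}$ and $J_{uR}$
share respectively the left and the right endpoint of $J_u$. They are
disjoint, because $A\prec B$ gives $\ol{CA}<C\ol B$. Along any address
the common prefix of $C\ol A$ and $\ol C$ becomes arbitrarily long:
either $|C|\to\infty$, or the address ends in $\ol R$ and we
use~\eqref{eq:powers}. So the intervals $J_u$ with $u\pre\omega$ shrink
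to a point $t_\omega$.

It follows that $\omega\mapsto t_\omega$ is an increasing homeomorphism
onto a Cantor set $\cB\subset[0,5/6]$. This set has measure zero, since
$\ell(\cB)$ lies in the image of~$\xi$. By a \emph{gap} we mean a
component of $\R\setminus\cB$. The left hand endpoints of gaps are the
points $t_{u\ol R}$ (including $5/6$), and the right hand endpoints are
the points $t_{u\ol L}$ (including~$0$). By Lemma~\ref{lem:limit}, we can
define $\rho(t)$ for $t\in[0,1]$ by
\begin{equation}
\label{eq:rho}
\rho(t_\omega)=\Lambda_\omega,\qquad
\text{$\rho$ is constant on the closure of each gap.}
\end{equation}

\subsection{Calculation of the rotation sets}

\begin{lemma}
\label{lem:lower}
If $t\ge t_\omega$ then $\Lambda_\omega\subset\rho_p(f_t)$.
\end{lemma}

\begin{proof}
Call $0$, $1$ and the words $B_u$ with $u\pre\omega$ \emph{blocks}. Since
$P_{uR}=\Conv(P_u\cup\{b_{uR}\})$, Lemma~\ref{lem:limit} shows that
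$\Lambda_\omega$ is the closed convex hull of the points $\av W$ with $W$
a block. Given $\bv\in\Lambda_\omega$, there are therefore finite
concatenations $W_k$ of blocks with $\av{W_k}\to\bv$. Let
$s=W_1^{n_1}W_2^{n_2}\ldots$, where $n_k=k|W_{k+1}|$. An incomplete copy
of $W_{k+1}$ is negligible compared with what precedes it, so
$\av{s_0\ldots s_r}\to\bv$.

Every tail of $s$ begins with a non-empty suffix $S$ of a block. By
Lemma~\ref{lem:words}b) and~c), $S\prec C_uA_u$ for some $u\pre\omega$.
The value of $\xi$ on this tail is therefore less than
$\xi(C_u\ol{A_u})\le\ell(t)$, and~\eqref{eq:follow} applies.
\end{proof}

\begin{lemma}
\label{lem:upper}
If $\ell(t)\le\phi_{C_u}(1)$ then $\rho_\sMZ(f_t)\subset Q_u$.
\end{lemma}

\begin{proof}
Write $C=C_u=w_0\ldots w_{r-1}$. We claim that, in at most $r$ elementary
moves, any $x_0\in[0,1]$ either reaches a point of $\Z^2$, or moves along
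a non-empty word $W$ with $\av W\in Q_u$.

Each point of $(\ell(t),1]$ has the same image as a point of
$[3/5,\ell(t)]$, so we may assume that $x_0\le\ell(t)$. Put
$z_k=\phi_{w_k\ldots w_{r-1}}(1)$ and $z_r=1$, so that $x_0\le z_0$. As
long as $\phi_{w_k}(0)\le x_k\le z_k$, (M1) moves $x_k$ along $w_k$ to a
point $x_{k+1}\le z_{k+1}$. If this happens $r$ times, take $W=C$.
Otherwise $x_0$ moves along $U=w_0\ldots w_{k-1}$ to a point
$x_k<\phi_{w_k}(0)$, for some $k<r$. If $x_k=0$ we are done, and three
cases remain.
\begin{enumerate}[i)]
\item $x_k\ge2/5$. Then $w_k=2$ and $x_k<3/5$, so $x_0$ moves along
  $W=U1$. This is a lowering of $C$, and Lemma~\ref{lem:lowering}
  applies.
\item $0<x_k<2/5$ and $w_k>0$. By (M2), $x_0$ moves along $W=U01^j$. Here
  $U0$ is a lowering of $C$ and $\av1\in Q_u$, so $\av W\in Q_u$.
\item $0<x_k<2/5$ and $w_k=0$. By (M2), $x_0$ moves along $W=U01^j$ with
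  $j\ge1$. Since $w_0=2$ we can write $U=U'2U''$, where $U''$ contains
  no~$2$. Then
  \begin{equation}
  \label{eq:swap}
  e(W)=e(U'1)+e(20)+e(U''1^{j-1}).
  \end{equation}
  As $U'1$ is a lowering of $C$, and $\av{20},\av0,\av1\in Q_u$, we again
  have $\av W\in Q_u$.
\end{enumerate}

This proves the claim, which we now apply repeatedly along an orbit. An
orbit which starts on a vertical edge of $\tX$ stays on that edge until
it lands on a horizontal one, and during an elementary move an orbit
stays within distance $2$ of where the move began. So the displacement
over any $n$ iterates is, up to an error bounded in terms of $r$, the sum
of the displacements of some words $W$ with $\av W\in Q_u$, whose times
add up to some $n'\le n$. This sum lies in $n'Q_u$, and
$n'Q_u\subset nQ_u$ because $(0,0)\in Q_u$. Dividing by $n$ gives the
result.
\end{proof}

Let $\cR=\{\rho(t):t\in[0,1]\}$, ordered by inclusion. Partition $\cB$
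into the sets $\cB_1$, $\cB_2$ and $\cB_3$ of parameters whose addresses
are respectively rational, regular and exceptional.

\begin{theorem}\mbox{}
\label{thm:eight}
\begin{enumerate}[a)]
\item For each $t$, the sets $\rho_p(f_t)$, $\rho_\sMZ(f_t)$ and
  $\rho_m(f_t)$ all equal the compact convex set~$\rho(t)$.
\item $\rho\colon[0,1]\to\cR$ is continuous and non-decreasing.
\item $\rho$ fails to be locally constant exactly on the measure zero
  Cantor set~$\cB$.
\begin{enumerate}[i)]
\item $\cB_1$ is the set of endpoints of gaps. On the closure of each
  gap, $\rho(t)$ is a fixed rational polygon.
\item For $t\in\cB_2$, the extreme points of $\rho(t)$ are infinitely
  many rational polygonal vertices and one irrational limit extreme
  point.
\item For $t\in\cB_3$, they are infinitely many rational polygonal
  vertices and two irrational limit extreme points. The segment joining
  these two lies in the boundary of $\rho(t)$, and is disjoint from
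  $\rho(t')$ for all $t'<t$.
\item $\cB_2$ and $\cB_3$ are uncountable, and the value of $\rho$ at a
  point of either is taken at no other parameter.
\end{enumerate}
\item There is an order-preserving homeomorphism from $\cR$ to a compact
  interval. Each $\cB_i$ is dense in $\cB$, and each $\rho(\cB_i)$ is
  dense in~$\cR$.
\item $\rho(\cB_2)$ contains a dense $G_\delta$ subset of $\cR$ on which
  the limit extreme point is smooth and totally irrational.
\item The discontinuities of $t\mapsto\Ex(\rho(t))$ are exactly the
  points of $\cB_3$ and the right hand endpoints of gaps.
\end{enumerate}
\end{theorem}

\begin{proof}
a) If $t\le5/6$, there are addresses with $t_\omega\le t\le t_{\omega'}$
and $\Lambda_\omega=\rho(t)=\Lambda_{\omega'}$. For every $u\pre\omega'$
we have $\ell(t)\le\xi(\ol{C_u})\le\phi_{C_u}(1)$. So
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
\Lambda_\omega\subset\rho_p(f_t)\subset\rho_\sMZ(f_t)
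\subset\bigcap_{u\pre\omega'}Q_u=\Lambda_{\omega'}.
\]
If $t>5/6$, apply the lemmas with $\omega=\ol R$ and $u=\emptyset$,
noting that $\ell(t)\le\phi_2(1)$. For $\rho_m$, use~\eqref{eq:measure}.

\smallskip\noindent b) and f)
By~\eqref{eq:rho}, a function of $\rho(t)$ is continuous off $\cB$, and
is continuous at $t_\omega$ if and only if the same function of
$\Lambda_\omega$ is continuous at~$\omega$. So b) follows from
Lemma~\ref{lem:limit}, and f) from Theorem~\ref{thm:extreme}b) and
Lemma~\ref{lem:triangles}a).

\smallskip\noindent c)
By Lemma~\ref{lem:limit}, $\rho$ is at most two-to-one on the perfect set
$\cB$, so it is not constant near any point of~$\cB$. Statements i)--iv)
are contained in Lemma~\ref{lem:limit} and Theorem~\ref{thm:extreme},
except for the disjointness in~iii). For this, given $t'<t=t_\omega$,
choose $uR\pre\omega$ so long that $t'\le\min J_u$. Then
$\rho(t')\subset P_u$, and $P_u$ meets $T_{uR}\supset T_\omega$ only in
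the rational point $b_u$, which is not in~$T_\omega$.

\smallskip\noindent d)
By b), $\cR$ is compact, connected and totally ordered. Area is
continuous and strictly increasing on it, and so is the required
homeomorphism. Rational addresses are dense in $\Omega$, as are the other
two types by Theorem~\ref{thm:extreme}c) and~d); and $\rho(\cB)=\cR$.

\smallskip\noindent e)
Let $G$ be as in Theorem~\ref{thm:extreme}d). Its image in $\cR$ is
dense. By Lemma~\ref{lem:limit} this image is the complement of the image
of the $\sigma$-compact set $\Omega\setminus G$, and hence is
a~$G_\delta$.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[a)]
\item The sequences to which~\eqref{eq:follow} applies form a symbolic
  $\beta$-shift, and the proof of Lemma~\ref{lem:lower} realizes all of
  $\rho(t)$ with them. So $\rho(t)$ is the image of the digit frequency
  set of this shift under
  $(\alpha_0,\alpha_1,\alpha_2)\mapsto(\alpha_2,\alpha_0)/(1+\alpha_0)$.
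  This recovers the formula of~\cite[Theorem~6]{BCH}.
\item As an example, the node $RRR$ has the triple $(220,221,2)$, and
  $\ell(3/4)=\phi_{222}(1/8)$ lies between $\xi(\ol{2220})$ and
  $\xi(2\ol{221})$. Hence $\rho(3/4)=P_{RRRR}$. Its vertices are
  $\av0=(0,1/2)$, $\av1=(0,0)$, $\av{221}=(2/3,0)$ and
  $\av{2220}=(3/5,1/5)$, in agreement with~\cite[Figure~1]{BCH}.
\end{enumerate}
\end{remarks}

\section{Rotation sets of the torus homeomorphisms}
\label{sec:torus}

\subsection{Extending the figure eight maps}
Define continuous functions on $[0,1]$ by
\begin{align*}
\kappa_1(x)&=\min(1,\max(0,5x-2)), &
\tau_t(x)&=
\begin{cases}
\frac13\min(5x,\,2-5x) & x\le2/5,\\
0 & 2/5\le x\le3/5,\\
-\frac13\min(5x-3,\,5-5x,\,\theta) & x\ge3/5,
\end{cases}\\
\kappa_2(y)&=\min(1,3y), &
\eta(y)&=\max(0,\min(3y-1,\,3-3y)).
\end{align*}
Extend them to $\R$ so that $\tau_t$ and $\eta$ have period $1$ and
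$\kappa_i(x+1)=\kappa_i(x)+1$. Let $H_t\colon\T^2\to\T^2$ be the map with
lift
\begin{equation}
\label{eq:H}
\tH_t=E\circ D_t,\qquad
D_t(x,y)=(\kappa_1(x),\ y+\tau_t(x)),\qquad
E(x,y)=(x+\eta(y),\ \kappa_2(y)).
\end{equation}
Write $Y=\T^2\times[0,1]$, define $H\colon Y\to Y$ by
$H(z,t)=(H_t(z),t)$, and let $\cG$ be the group of homeomorphisms of $Y$
which preserve the coordinate~$t$.

\begin{lemma}
\label{lem:extend}
$H$ is a uniform limit of elements of $\cG$. For each $t$ we have
$\tH_t|_{\tX}=\tf_t$ and $\rho_p(H_t)=\rho_\sMZ(H_t)=\rho(t)$.
\end{lemma}

\begin{proof}
Replacing each non-decreasing function $\kappa_i$ by
$(1-\varepsilon)\kappa_i+\varepsilon\,\mathrm{id}$ turns $D_t$ and $E$
into homeomorphisms. This proves the first statement.

We have $\tH_t(0,y)=E(0,y)=\tf_t(0,y)$. For $y\in[0,1]$, the identities
\[
E(0,y/3)=(0,y),\qquad E(y,0)=(y,0),\qquad E(1,-y/3)=(1+y,0)
\]
give $\tH_t(x,0)=\tf_t(x,0)$ on the three intervals in the definition
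of~$\tf_t$.

Now suppose that $\tH_t(x,y)\notin\tX$, and put $y'=y+\tau_t(x)$. Then
$\kappa_2(y')\notin\Z$, which forces $\eta(y')=0$. Hence
$\kappa_1(x)\notin\Z$, which forces $\tau_t(x)=0$. So
$\tH_t(x,y)=(\kappa_1(x),\kappa_2(y))$ lies in the same open square of
$\R^2\setminus\tX$ as $(x,y)$.

Every orbit therefore stays in a single square until it lands on $\tX$,
if it ever does. Up to a bounded error, its displacement over $n$
iterates is that of an $\tf_t$-orbit over some $n'\le n$ iterates. So
each element of $\rho_\sMZ(H_t)$ has the form $c\bv$, with $c\in[0,1]$
and $\bv\in\rho_\sMZ(f_t)=\rho(t)$. As $\rho(t)$ is convex and contains
the origin, we obtain
$\rho_\sMZ(H_t)\subset\rho(t)=\rho_p(f_t)\subset\rho_p(H_t)$.
\end{proof}

\subsection{The homeomorphisms $\Phi_t$}

\begin{lemma}[cf.\ \cite{brown,ancel,param-fam}]
\label{lem:brown}
There are $\Phi\in\cG$ and a continuous surjection $g\colon Y\to Y$,
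which preserves $t$ and is within distance $1/4$ of the identity, such
that $g\circ\Phi=H\circ g$.
\end{lemma}

\begin{proof}
Let $\hat Y=\{(y_0,y_1,\ldots)\in Y^\N:H(y_{n+1})=y_n\text{ for all }n\}$,
a compact space with metric $\sum2^{-n}d(y_n,y_n')$. The map
$\hat H(y_0,y_1,\ldots)=(H(y_0),y_0,y_1,\ldots)$ is a homeomorphism
of~$\hat Y$. The coordinate projections $\pi_n\colon\hat Y\to Y$ are
surjective, because $H$ is, and their fibers have diameter at most
$2^{-n}\diam Y$.

Let $\cF$ be the uniform closure of $\{h\circ\pi_n:h\in\cG,\ n\ge0\}$. It
is a complete metric space, whose elements are surjective and preserve
$t$. Let $\cF_k$ consist of those elements whose fibers all have diameter
less than $1/k$. By compactness of $\hat Y$, it is open in~$\cF$. It is
also dense: $h\circ\pi_n=(h\circ H^j)\circ\pi_{n+j}$ is a uniform limit
of maps $h'\circ\pi_{n+j}$ with $h'\in\cG$, and these belong to $\cF_k$
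when $j$ is large.

By Baire's theorem there is some $\psi\in\bigcap_k\cF_k$ within $1/4$
of~$\pi_0$. It is a continuous bijection $\hat Y\to Y$, and hence a
homeomorphism. Take $\Phi=\psi\circ\hat H\circ\psi^{-1}$ and
$g=\pi_0\circ\psi^{-1}$.
\end{proof}

\begin{theorem}[Boyland, de Carvalho and Hall]
\label{thm:torus}
There is a continuous family $\{\Phi_t\}_{t\in[0,1]}$ of homeomorphisms
of $\T^2$ isotopic to the identity, with continuously varying lifts, such
that
\[
\rho_p(\Phi_t)=\rho_\sMZ(\Phi_t)=\rho_m(\Phi_t)=\rho_p(f_t)=\rho(t)
\qquad\text{for all }t\in[0,1].
\]
These rotation sets are given explicitly by~\eqref{eq:rho}, and have all
of the properties listed in Theorem~\ref{thm:eight}.
\end{theorem}

\begin{proof}
Let $\Phi_t$ and $g_t$ be the restrictions to $\T^2\times\{t\}$ of the
maps of Lemma~\ref{lem:brown}. Since $g_t$ and $H_t$ are homotopic to the
identity and $g_t\circ\Phi_t=H_t\circ g_t$, the homeomorphism $\Phi_t$ is
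homotopic, and so isotopic, to the identity. Let $\tg$ be the lift of $g$
to $\R^2\times[0,1]$ which is within $1/4$ of the identity, and choose
the lift of $\Phi$ for which $\tg_t\circ\tPhi_t=\tH_t\circ\tg_t$. Writing
$z'=\tg_t(z)$, we have
\begin{equation}
\label{eq:shadow}
\bigl|(\tPhi_t^n(z)-z)-(\tH_t^n(z')-z')\bigr|\le1/2
\qquad\text{for all $z\in\R^2$ and $n\ge0$.}
\end{equation}
As $\tg_t$ is surjective, $\Phi_t$ and $H_t$ have the same sets $\rho_p$
and $\rho_\sMZ$. The result follows from Lemma~\ref{lem:extend}
and~\eqref{eq:measure}.
\end{proof}

\begin{remark}
The homeomorphisms depend on choices, both here and in~\cite{BCH}. In
computing their rotation sets we used only that $\tH_t$ extends $\tf_t$,
that it sends each open square into the union of that square with $\tX$,
and that $\Phi_t$ is semi-conjugate to $H_t$ by a surjection close to the
identity. The maps of~\cite[Section~5]{BCH} have these properties by
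construction, so the computation applies to them as well.
\end{remark}

\section{Dynamical representatives of exceptional rotation vectors}
\label{sec:reps}

A minimal set \emph{represents} $\bv$ if all of its points have rotation
vector $\bv$, and an ergodic measure is \emph{$\bv$-directional} if all
points of its support do. The following result shows that neither exists
when $\bv$ lies on an exceptional segment, and in particular when $\bv$
is one of the two extreme points at its ends.

\begin{theorem}
\label{thm:lost}
Let $t=t_\omega\in\cB_3$. If a compact $\Phi_t$-invariant set $K$
contains a point with rotation vector $\bv\in T_\omega$, then it also
contains a point with no rotation vector.
\end{theorem}

\begin{proof}
Since $\bv\ne0$, an $H_t$-orbit with this rotation vector lands on~$X$.
So by~\eqref{eq:shadow}, the compact forward invariant set
$K'=g_t(K)\cap X$ contains a point with rotation vector~$\bv$. If $K'$
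were disjoint from the plateau, then $\tf_{t'}$ and $\tf_t$ would agree
above $K'$ for some $t'<t$, contrary to Theorem~\ref{thm:eight}c)iii).
Hence $K'$ contains the image of $(\ell(t),0)$, and by~\eqref{eq:shadow}
it suffices to show that this point has no rotation vector.

We have $\ell(t)=\xi(s)$, where $s$ is the sequence which begins with
every $C_u$ for $u\pre\omega$. No tail of $s$ exceeds $s$, by
Lemma~\ref{lem:words}c). So if $(\ell(t),0)$ had rotation vector $\bv'$,
then~\eqref{eq:follow} would give $\av{s_0\ldots s_r}\to\bv'$. When
$uL\pre\omega$, the word $C_uA_u$ is a prefix of $s$, and $A_u$ and $B_u$
are lowerings of it. Thus each of $A_u$, $B_u$ and $C_u$ differs from a
prefix of $s$ in at most one digit. Since $N_u\to\infty$, all three
vertices of $T_u$ would tend to $\bv'$ along these nodes, and $T_\omega$
would be a point.
\end{proof}

\end{document}
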